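\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\title[The universal commuting dilation constant]{An asymptotically sharp bound on the universal commuting dilation constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

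\begin{abstract}
Let $C_d$ be the least constant such that any $d$ contractions are simultaneous compressions of commuting normal operators of norm at most $C_d$. We prove that $C_d(C_d+1)\leq 2d$. For pairs, this gives $C_2\leq\frac{\sqrt{17}-1}{2}\approx1.5616$, which improves on the bound $1.5724$ of Thompson and the bound $\frac{\pi}{2}\approx 1.5708$ of Dhang and Mukherjee. For triples, it gives $C_3\leq2$. We also show that the inequality is asymptotically sharp, so that $C_d/\sqrt d\to\sqrt2$. The best previous lower bound was roughly $1.09\sqrt d$.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

The dilation theorem of Sz.-Nagy \cite{SzN} allows one to study a Hilbert space contraction through a unitary operator of which it is a compression. Given several contractions, one would like the dilating unitaries to commute, so that the spectral theorem applies to all of them at once. This is impossible in general, but it becomes possible after rescaling. The amount of rescaling that is needed governs inclusions of matrix convex sets and relaxations of linear matrix inequalities \cite{DDSS, HKMS, PSS}, and it is related to the joint measurability of quantum observables \cite{BN}.

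The basic quantity of this kind is the \emph{universal commuting dilation constant} $C_d$. It is the least $c$ for which each $d$-tuple of contractions is a compression of $c$ times a $d$-tuple of commuting normal contractions, and finding it is \cite[Problem 1.1]{GPSS}. Passer--Shalit--Solel \cite[Section 6]{PSS} showed that the corresponding constant for self-adjoint tuples is exactly $\sqrt d$, whence $C_d\geq\sqrt d$. Passer \cite[Theorem 4.4]{Passer} proved that $C_d\leq\sqrt{2d}$.

Most of the later work has concerned pairs. Gerhold--Shalit \cite{GS} expressed the dilation constant $c_\theta$ of a pair of $e^{i\theta}$-commuting unitaries through the norm of an almost Mathieu operator, and found numerically that $C_2\geq\sup_\theta c_\theta\gtrsim1.5438$. An exact computation of Shchukin--van Loock \cite{SvL} certifies that $\sup_\theta c_\theta>1.5437$. In the other direction, Gerhold--Scherer--Shalit \cite{GSS} gave empirical evidence that $C_2<2$. Thompson \cite[Theorem A]{Thompson} confirmed this by proving $C_2\leq2/\sqrt\varphi<1.5724$, where $\varphi$ is the golden ratio, and Dhang--Mukherjee \cite[Theorem 3.2]{DM} have since lowered the bound to $\pi/2\approx1.5708$. Our first result improves on both.

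\begin{theoremx}\label{t:a}
Let $T_1,T_2$ be contractions on a Hilbert space $\cH$. Then, there are commuting unitaries $N_1,N_2$ on a Hilbert space $\cK\supseteq\cH$ satisfying
\[
T_j=\frac{\sqrt{17}-1}{2}\,P_\cH N_j|_\cH,\qquad j=1,2.
\]
That is, $C_2\leq\frac{\sqrt{17}-1}{2}$.
\end{theoremx}

Thus $1.5437<C_2<1.5616$. We do not determine $C_2$. In particular, we neither prove nor disprove the equality $C_2=\sup_\theta c_\theta$, towards which the computations in \cite{DM} point.

For long tuples, even the leading term of $C_d$ has been unknown. The best estimates are those of \cite[Theorems 3.8 and 3.9]{Thompson}, which place $C_d$ between roughly $1.0916\sqrt d$ and $\sqrt{2d-\log d+O(1)}$. Theorem \ref{t:a} is the case $d=2$ of an inequality that holds for all $d$, and our second result shows that this inequality is asymptotically exact.

\begin{theoremx}\label{t:b}
The constants $C_d$ obey the following bounds.
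\begin{enumerate}
\item[(i)] For all $d\geq1$, we have $C_d\leq\frac{\sqrt{8d+1}-1}{2}$.
\item[(ii)] There is an absolute constant $K$ such that, for all sufficiently large $d$,
\[
C_d\geq\sqrt{2d}\left(1-K\,\frac{\log\log d}{\log d}\right).
\]
\end{enumerate}
In particular, $\lim_{d\to\infty}C_d/\sqrt d=\sqrt2$.
\end{theoremx}

So the factor $\sqrt2$ that separates Passer's bound from the self-adjoint constant cannot be lowered. For $d=3$, part (i) reads $C_3\leq2$, where the previous bounds were $1.858\lesssim C_3\leq2.0243$ (see \cite[Corollary 4.7]{GPSS} and \cite[Remark 3.3]{DM}). We prove both parts in a more general form, in which each operator has its own scaling factor (Theorems \ref{t:upper} and \ref{t:lower}).

The upper bound comes from turning a commuting dilation of the squares $U_1^2,\ldots,U_d^2$ of a unitary tuple into a commuting dilation of the tuple itself. Unlike the recursion in \cite[Theorem 3.6]{Thompson}, this keeps $d$ fixed, and so it compares $C_d$ with itself. For the lower bound, we build unitary matrices which anticommute on a certain subspace, but whose squares are far from having a common approximate eigenvector. The building block is a pair of shifts on a discrete torus with one magnetic defect.

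The paper is arranged as follows. Section \ref{s:prelim} fixes notation and gives a trace inequality for bounding dilation constants from below. Subsection \ref{ss:upper} contains the proofs of Theorem \ref{t:a} and Theorem \ref{t:b} (i), and Subsection \ref{ss:lower} contains that of Theorem \ref{t:b} (ii). Two estimates needed for the latter are proved in Appendices \ref{s:cutoff} and \ref{s:sampling}.

\section{Preliminaries}\label{s:prelim}

We say that $A\in B(\cH)^d$ \emph{dilates} to $B\in B(\cK)^d$ if there is an isometry $V:\cH\to\cK$ with $A_j=V^*B_jV$ for each $j$. Let $\cR_d$ be the set of those $r\in[0,\infty)^d$ such that $(r_1T_1,\ldots,r_dT_d)$ dilates to a tuple of commuting unitaries whenever $T_1,\ldots,T_d$ are contractions on a Hilbert space. Any tuple of contractions dilates to a tuple of unitaries, and any commuting tuple of normal contractions dilates to a commuting tuple of unitaries \cite[Remark 1.2]{GPSS}. Hence, membership in $\cR_d$ may be tested on unitary tuples alone, and
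\begin{equation}\label{eq:Cd}
C_d^{-1}=\max\{t\geq0:(t,\ldots,t)\in\cR_d\}.
\end{equation}

By Stinespring's theorem \cite[Theorem 4.1]{Paulsen}, a tuple $A\in B(\cH)^d$ dilates to commuting unitaries exactly when there is a unital completely positive map $\Phi:\mathrm C(\bT^d)\to B(\cH)$ that sends the coordinate function $z_j$ to $A_j$ for each $j$. Integration against Haar measure shows that $0\in\cR_d$. These maps form a compact set in the point-weak$^*$ topology \cite[Theorem 7.4]{Paulsen}, and so $\cR_d$ is closed.

We write $\Tr$ for the unnormalized trace, $\re A=\frac12(A+A^*)$, and $\lambda_{\max}(A)$ for the largest eigenvalue of a self-adjoint matrix $A$. The next lemma is the easy half of a standard duality; compare \cite[Lemma 2.12]{DM}.

\begin{lemma}\label{l:dual}
Let $r\in\cR_d$, let $t_1,\ldots,t_d\geq0$, and let $U_1,\ldots,U_d$ be unitaries on a finite-dimensional Hilbert space. Put
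\[
D(z)=\sum_{j=1}^dt_j(\overline{z_j}U_j+z_jU_j^*),\qquad z\in\bT^d.
\]
If $P$ is a projection and $R=PRP$ is self-adjoint with $\Tr(R^2)=1$, then
\[
2\sum_{j=1}^dr_jt_j\Tr(RU_j^*RU_j)\leq\sup_{z\in\bT^d}\|PD(z)P\|.
\]
\end{lemma}

\begin{proof}
Compress the joint spectral measure of a commuting unitary dilation of $(r_jU_j)_j$. This gives a positive operator-valued measure $E$ on $\bT^d$ with $E(\bT^d)=I$ and $\int z_j\,dE=r_jU_j$. If $\kappa$ denotes the supremum in the statement, then $RD(z)R\leq\kappa R^2$ for all $z$. Therefore,
\[
2\sum_{j=1}^dr_jt_j\Tr(RU_j^*RU_j)=\int_{\bT^d}\Tr\big(RD(z)R\,dE(z)\big)\leq\kappa\int_{\bT^d}\Tr\big(R^2\,dE(z)\big)=\kappa.\qedhere
\]
\end{proof}

\section{The universal commuting dilation constant}\label{s:main}

\subsection{Upper bounds}\label{ss:upper}

We begin with the construction that passes from the squares of a unitary tuple to the tuple itself.

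\begin{proposition}\label{p:root}
Let $U_1,\ldots,U_d\in B(\cH)$ be unitaries, and let $\alpha,\beta\in[0,\infty)^d$ satisfy
\[
\sigma:=\sum_{j=1}^d\frac{\alpha_j^2}{1+\beta_j}\leq\frac12.
\]
If $(\beta_1U_1^2,\ldots,\beta_dU_d^2)$ dilates to commuting unitaries, then so does $(\alpha_1U_1,\ldots,\alpha_dU_d)$.
\end{proposition}

\begin{proof}
Choose commuting unitaries $N_1,\ldots,N_d\in B(\cK)$ and an isometry $J:\cH\to\cK$ with $J^*N_jJ=\beta_jU_j^2$. The Borel functional calculus provides commuting unitaries $M_1,\ldots,M_d$ with $M_j^2=N_j$. Define operators $B_j:\cH\to\cK$ by
\[
B_j=M_jJU_j^*+M_j^*JU_j.
\]
Then, we have
\begin{equation}\label{eq:BB}
B_j^*B_j=2I+U_j(J^*N_j^*J)U_j+U_j^*(J^*N_jJ)U_j^*=2(1+\beta_j)I,
\end{equation}
as well as
\begin{equation}\label{eq:BM}
\begin{aligned}
J^*M_jB_j&=(J^*N_jJ)U_j^*+U_j=(1+\beta_j)U_j,\\
B_j^*M_jJ&=U_j+U_j^*(J^*N_jJ)=(1+\beta_j)U_j.
\end{aligned}
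\end{equation}

Let $G=(\bZ/2\bZ)^d$, with standard generators $e_1,\ldots,e_d$, and let $S_j$ be translation by $e_j$ on $\ell^2(G)$. The operators $Z_j=M_j\otimes S_j$ are commuting unitaries on $\cK\otimes\ell^2(G)$. Set
\[
c_0=\sqrt{\frac{1+\sqrt{1-2\sigma}}{2}}\qquad\text{and}\qquad c_j=\frac{\alpha_j}{2c_0(1+\beta_j)},\quad 1\leq j\leq d,
\]
and define $V:\cH\to\cK\otimes\ell^2(G)$ by
\[
Vh=c_0\,Jh\otimes\delta_0+\sum_{j=1}^dc_j\,B_jh\otimes\delta_{e_j}.
\]
The summands are orthogonal. So, by \eqref{eq:BB} and the choice of $c_0$,
\[
V^*V=\Big(c_0^2+2\sum_{j=1}^dc_j^2(1+\beta_j)\Big)I=\Big(c_0^2+\frac{\sigma}{2c_0^2}\Big)I=I.
\]
The operator $S_j$ exchanges $\delta_0$ and $\delta_{e_j}$. For $k\neq j$, it sends $\delta_{e_k}$ to $\delta_{e_j+e_k}$, which is orthogonal to each of $\delta_0,\delta_{e_1},\ldots,\delta_{e_d}$. Hence \eqref{eq:BM} gives
\[
V^*Z_jV=c_0c_j\,(B_j^*M_jJ+J^*M_jB_j)=2c_0c_j(1+\beta_j)U_j=\alpha_jU_j.\qedhere
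\]
\end{proof}

Two known bounds are special cases. One may always take $\beta=0$, and this recovers Passer's constant $\sqrt{2d}$. If the $U_j$ are self-adjoint, then one may take $\beta_j=1$, which recovers the constant $\sqrt d$ of \cite{PSS}. For general unitaries, we improve on $\beta=0$ by feeding the conclusion back into the hypothesis.

\begin{theorem}\label{t:upper}
If $r\in[0,\infty)^d$ satisfies
\[
\sum_{j=1}^d\frac{r_j^2}{1+r_j}\leq\frac12,
\]
then $r\in\cR_d$.
\end{theorem}

\begin{proof}
Define vectors $\beta^{(k)}\in[0,\infty)^d$ by $\beta^{(0)}=0$ and
\[
\beta_j^{(k+1)}=r_j\sqrt{\frac{1+\beta_j^{(k)}}{1+r_j}},\qquad k\geq0.
\]
By construction,
\[
\sum_{j=1}^d\frac{(\beta_j^{(k+1)})^2}{1+\beta_j^{(k)}}=\sum_{j=1}^d\frac{r_j^2}{1+r_j}\leq\frac12.
\]
Suppose that $\beta^{(k)}\in\cR_d$ and let $U$ be a $d$-tuple of unitaries. As the $U_j^2$ are unitary, $(\beta_j^{(k)}U_j^2)_j$ dilates to commuting unitaries. By Proposition \ref{p:root}, so does $(\beta_j^{(k+1)}U_j)_j$. Since $0\in\cR_d$, induction shows that $\beta^{(k)}\in\cR_d$ for all $k$.

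The map $b\mapsto r_j\sqrt{(1+b)/(1+r_j)}$ is non-decreasing and sends $[0,r_j]$ into itself. So $(\beta_j^{(k)})_k$ is non-decreasing, and its limit $b$ satisfies $b^2/(1+b)=r_j^2/(1+r_j)$. The function $b^2/(1+b)$ is strictly increasing on $[0,\infty)$, which forces $b=r_j$. As $\cR_d$ is closed, it contains $r$.
\end{proof}

Taking the $r_j$ equal yields Theorem \ref{t:a} and Theorem \ref{t:b} (i).

\begin{corollary}\label{c:upper}
Let $c=\frac{\sqrt{8d+1}-1}{2}$. Then, every $d$-tuple of contractions dilates to $c$ times a $d$-tuple of commuting unitaries. In particular, $C_2\leq\frac{\sqrt{17}-1}{2}$ and $C_3\leq2$.
\end{corollary}

\begin{proof}
We have $c(c+1)=2d$. For $r_j=1/c$, the sum in Theorem \ref{t:upper} is therefore $\frac{d}{c(c+1)}=\frac12$.
\end{proof}

\subsection{Lower bounds}\label{ss:lower}

We first explain what is required of an example. Suppose that the unitaries in Lemma \ref{l:dual} anticommute and that $\sum_jt_j^2=1$. Then
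\[
D(z)^2=2I+2\sum_{j=1}^dt_j^2\re(\overline{z_j}^{\,2}U_j^2).
\]
Here the $U_j^2$ commute, so the norm of $D(z)^2$ reaches $4$ for some $z$, and one obtains only $C_d\geq\sqrt d$. This use of anticommutation underlies the lower bounds in \cite{PSS} and \cite[Theorem 3.9]{Thompson}. To reach $\sqrt{2d}$, we must make the last sum small for every $z$. We can do so because Lemma \ref{l:dual} only needs anticommutation on the range of $P$, provided that this range supports a weight $R$ that is nearly invariant under each $U_j$.

Fix an even integer $L\geq4$. Let $\Omega=(\bZ/2L\bZ)^2$, with standard generators $e_1,e_2$ and with coordinates taken in $\{-L,\ldots,L-1\}$. Let $\cG=\ell^2(\Omega)\otimes\bC^4$, which has dimension $16L^2$. Choose unitaries $X_1,X_2\in\bM_4$ with $X_1X_2=iX_2X_1$, for instance the clock and shift matrices. Define unitaries $u_1,u_2$ on $\cG$ by
\[
u_k(\delta_x\otimes\eta)=\begin{cases}\delta_{x+e_k}\otimes X_k\eta,&x_k=-1,\\ \delta_{x+e_k}\otimes\eta,&x_k\neq-1,\end{cases}
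\]
and put $\Sigma=\{u_1,u_1^*,u_2,u_2^*\}$. Finally, let $\Omega_0=\{-1,0\}^2$ and let $p$ be the projection of $\cG$ onto $\ell^2(\Omega\setminus\Omega_0)\otimes\bC^4$.

\begin{proposition}\label{p:block}
The set $\Sigma$ has the following properties.
\begin{enumerate}
\item[(i)] We have $uvp=vup$ for all $u,v\in\Sigma$.
\item[(ii)] The self-adjoint operator $Q=\frac14\sum_{u\in\Sigma}u^2\otimes u^{*2}$ on $\cG\otimes\cG$ satisfies
\[
\|Q\|\leq1-\frac1{8L^2}.
\]
\item[(iii)] There is a positive operator $\rho=p\rho p$ on $\cG$ such that $\Tr(\rho^2)=1$ and
\[
\Tr(\rho u^*\rho u)\geq1-\frac3{L^2\log L},\qquad u\in\Sigma.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i): It suffices to treat $u\in\{u_1,u_1^*\}$ and $v\in\{u_2,u_2^*\}$. Let $x\notin\Omega_0$ and assume, by symmetry, that $x_1\notin\{-1,0\}$. At every point with first coordinate $x_1$, the operator $u$ acts as a translation and leaves $\bC^4$ untouched. The operator $v$ preserves the first coordinate, and its action on $\bC^4$ depends only on the second. So $uv$ and $vu$ agree on $\delta_x\otimes\bC^4$.

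(ii): Put $w_k=u_k^2\otimes u_k^{*2}$, so that $Q=\frac12(\re w_1+\re w_2)$. Since $u_k^{2L}=I\otimes X_k$, we have
\[
w_k^L=(I\otimes X_k)\otimes(I\otimes X_k^*).
\]
From $X_1X_2=iX_2X_1$ and $X_1^*X_2^*=iX_2^*X_1^*$, we see that $w_1^L$ and $w_2^L$ anticommute. Fix a unit vector $\psi\in\cG\otimes\cG$ and a sign $s\in\{1,-1\}$. Set $a_k=(sw_k)^L$ and $\eta_k=\|sw_k\psi-\psi\|$. Telescoping gives $\|a_k\psi-\psi\|\leq L\eta_k$. As $a_1$ and $a_2$ are anticommuting unitaries,
\[
2=\|a_1a_2\psi-a_2a_1\psi\|\leq\|a_1a_2\psi-\psi\|+\|a_2a_1\psi-\psi\|\leq2L(\eta_1+\eta_2).
\]
Consequently,
\[
1-s\langle Q\psi,\psi\rangle=\frac{\eta_1^2+\eta_2^2}{4}\geq\frac{(\eta_1+\eta_2)^2}{8}\geq\frac1{8L^2}.
\]
This holds for both signs and all $\psi$, which proves (ii).

(iii): Let $f:\Omega\to[0,\infty)$ be the function from Lemma \ref{l:cutoff} in Appendix \ref{s:cutoff}. Let $\rho$ be multiplication by $f$ on $\cG$, rescaled so that $\Tr(\rho^2)=1$. As $f$ vanishes on $\Omega_0$, we have $\rho=p\rho p$. For $u\in\{u_k,u_k^*\}$, conjugation by $u$ translates $f$ by $\pm e_k$. Hence
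\[
\Tr(\rho u^*\rho u)=\frac{\sum_xf(x)f(x+e_k)}{\sum_xf(x)^2}\geq1-\frac3{L^2\log L}.\qedhere
\]
\end{proof}

The loss in (iii) is smaller than the gap in (ii) by a factor of order $\log L$. This is a discrete form of a familiar feature of the plane. A point has zero capacity, so a function can avoid it at little cost in energy. Yet a magnetic flux through that point is still felt far away. The latter is the Aharonov--Bohm effect \cite{AB}, which is quantified by the Hardy inequality of Laptev--Weidl \cite{LW}.

We amplify the discrepancy by taking tensor powers. Write $\Sigma^{\otimes n}$ for the set of operators $v_1\otimes\cdots\otimes v_n$ on $\cG^{\otimes n}$ with $v_1,\ldots,v_n\in\Sigma$. This set is closed under taking adjoints. We also fix pairwise anticommuting self-adjoint unitaries $\gamma_1,\ldots,\gamma_d$ on $\bC^{2^d}$.

\begin{proposition}\label{p:tensor}
Let $r\in\cR_d$, let $t_1,\ldots,t_d\geq0$ satisfy $\sum_jt_j^2=1$, and let $W_1,\ldots,W_d\in\Sigma^{\otimes n}$. Set
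\[
\mu=\lambda_{\max}\Big(\sum_{j=1}^dt_j^2\re(W_j^2\otimes W_j^{*2})\Big).
\]
Then, $\mu\geq0$ and
\[
\Big(1-\frac{3n}{L^2\log L}\Big)\sum_{j=1}^dr_jt_j\leq\sqrt{\frac{1+\sqrt\mu}{2}}.
\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{l:dual} on $\bC^{2^d}\otimes\cG^{\otimes n}$ with
\[
U_j=\gamma_j\otimes W_j,\qquad P=I\otimes p^{\otimes n},\qquad R=2^{-d/2}I\otimes\rho^{\otimes n}.
\]
Clearly $R=PRP$ and $\Tr(R^2)=1$. The trace is multiplicative on tensor products, so Proposition \ref{p:block} (iii) and Bernoulli's inequality give
\begin{equation}\label{eq:overlap}
\Tr(RU_j^*RU_j)\geq\Big(1-\frac3{L^2\log L}\Big)^n\geq1-\frac{3n}{L^2\log L}.
\end{equation}

Fix $z\in\bT^d$ and put $A_j=\overline{z_j}W_j+z_jW_j^*$. Then $D(z)=\sum_jt_j\gamma_j\otimes A_j$, and
\[
D(z)^2=I\otimes\sum_{j=1}^dt_j^2A_j^2+\sum_{j<k}t_jt_k\,\gamma_j\gamma_k\otimes(A_jA_k-A_kA_j).
\]
Applying Proposition \ref{p:block} (i) in each tensor factor shows that $WW'p^{\otimes n}=W'Wp^{\otimes n}$ for all $W,W'\in\Sigma^{\otimes n}$. Hence $(A_jA_k-A_kA_j)p^{\otimes n}=0$, and so
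\begin{equation}\label{eq:square}
\|PD(z)P\|^2\leq\|D(z)P\|^2=\|PD(z)^2P\|\leq\Big\|\sum_{j=1}^dt_j^2A_j^2\Big\|.
\end{equation}
Let $\psi\in\cG^{\otimes n}$ be a unit vector. Then
\[
\sum_{j=1}^dt_j^2|\langle W_j^2\psi,\psi\rangle|^2=\sum_{j=1}^dt_j^2\big\langle\re(W_j^2\otimes W_j^{*2})(\psi\otimes\psi),\psi\otimes\psi\big\rangle\leq\mu.
\]
In particular, $\mu\geq0$. Since $A_j^2=2I+2\re(\overline{z_j}^{\,2}W_j^2)$, the Cauchy--Schwarz inequality yields
\[
\sum_{j=1}^dt_j^2\langle A_j^2\psi,\psi\rangle\leq2+2\sum_{j=1}^dt_j^2|\langle W_j^2\psi,\psi\rangle|\leq2+2\sqrt\mu.
\]
By \eqref{eq:square}, we obtain $\|PD(z)P\|\leq\sqrt{2+2\sqrt\mu}$ for every $z$. The conclusion now follows from \eqref{eq:overlap} and Lemma \ref{l:dual}.
\end{proof}

It remains to choose the $W_j$ so that $\mu$ is small. A random choice works once $n$ is much larger than $L^2$, and we can afford any $n$ that is much smaller than $L^2\log L$. The outcome is that the condition in Theorem \ref{t:upper} is asymptotically necessary when all the $r_j$ are small.

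\begin{theorem}\label{t:lower}
There are absolute constants $K_0,\varepsilon_0>0$ with the following property. If $d\geq1$, $0<\varepsilon\leq\varepsilon_0$, and $r\in\cR_d$ satisfies $\max_jr_j\leq\varepsilon$, then
\[
\sum_{j=1}^dr_j^2\leq\frac12+K_0\,\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}.
\]
\end{theorem}

\begin{proof}
Let $s=(\sum_jr_j^2)^{1/2}$. We may assume that $s^2\geq\frac12$. Put $t_j=r_j/s$ and $\tau=2\varepsilon^2$, so that $\sum_jt_j^2=1$, $\sum_jr_jt_j=s$, and $t_j^2\leq\tau$. Set
\[
\ell=\log(1/\varepsilon),\qquad L=2\lceil\varepsilon^{-1/2}\rceil,\qquad n=\lceil16L^2\log\ell\rceil.
\]
Throughout, $\varepsilon$ is smaller than a suitable absolute constant. In particular, $\log\ell\geq1$. Then $n\leq17L^2\log\ell$ and $\log L\geq\ell/2$, whence
\begin{equation}\label{eq:loss}
\frac{3n}{L^2\log L}\leq\frac{102\log\ell}{\ell}\leq\frac12.
\end{equation}

Let $W=v_1\otimes\cdots\otimes v_n$, where $v_1,\ldots,v_n$ are independent and uniformly distributed in $\Sigma$. Then $Y=\re(W^2\otimes W^{*2})$ is a random self-adjoint contraction on a space of dimension $\nu=(16L^2)^{2n}$. After the tensor factors are reordered, the mean of $W^2\otimes W^{*2}$ is the self-adjoint operator $Q^{\otimes n}$. So Proposition \ref{p:block} (ii) gives
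\[
\|\bE Y\|=\|Q\|^n\leq e^{-n/(8L^2)}\leq\ell^{-2}.
\]
Moreover,
\[
\tau\log\nu=8\varepsilon^2n\log(4L)=O(\varepsilon\,\ell\log\ell)\qquad\text{as }\varepsilon\to0.
\]
Thus, for small $\varepsilon$, we have $2\sqrt{\tau\log\nu}\leq\ell^{-2}$ and in particular $\tau\log\nu\leq1$. Lemma \ref{l:sampling} in Appendix \ref{s:sampling}, applied with the weights $t_j^2$, now provides $W_1,\ldots,W_d\in\Sigma^{\otimes n}$ for which the quantity $\mu$ of Proposition \ref{p:tensor} is at most $2\ell^{-2}$. By that proposition and \eqref{eq:loss},
\[
s^2\leq\frac12\Big(1+\frac{\sqrt2}{\ell}\Big)\Big(1-\frac{102\log\ell}{\ell}\Big)^{-2}\leq\frac12+K_0\,\frac{\log\ell}{\ell}
\]
for an absolute constant $K_0$.
\end{proof}

We can now finish the proof of Theorem \ref{t:b}.

\begin{corollary}\label{c:lower}
For all sufficiently large $d$, we have
\[
C_d\geq\sqrt{2d}\left(1-2K_0\,\frac{\log\log d}{\log d}\right).
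\]
\end{corollary}

\begin{proof}
By \eqref{eq:Cd}, the vector $(C_d^{-1},\ldots,C_d^{-1})$ lies in $\cR_d$. Since $C_d\geq\sqrt d$ \cite[Section 6]{PSS}, Theorem \ref{t:lower} applies with $\varepsilon=d^{-1/2}$ and gives
\[
\frac{2d}{C_d^2}\leq1+4K_0\,\frac{\log\log d}{\log d}.
\]
The claim follows because $(1+x)^{-1/2}\geq1-\frac x2$ for $x\geq0$.
\end{proof}

Corollaries \ref{c:upper} and \ref{c:lower} identify the leading term of $C_d$, but not the next one. Together, they show that
\[
\sqrt{2d}-\frac12\leq2d-C_d^2=O\Big(\frac{d\log\log d}{\log d}\Big),
\]
and we do not know the true order of $2d-C_d^2$.

\appendix

\section{A logarithmic cut-off for Proposition \ref{p:block}}\label{s:cutoff}

Here we construct the weight used in Proposition \ref{p:block} (iii). It is the classical test function that witnesses the recurrence of the simple random walk on $\bZ^2$. The notation is that of Subsection \ref{ss:lower}.

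\begin{lemma}\label{l:cutoff}
There is a non-zero function $f:\Omega\to[0,\infty)$ that vanishes on $\Omega_0$ and satisfies
\[
\sum_{x\in\Omega}f(x)f(x+e_k)\geq\Big(1-\frac3{L^2\log L}\Big)\sum_{x\in\Omega}f(x)^2,\qquad k=1,2.
\]
\end{lemma}

\begin{proof}
For $1\leq m\leq L$, let $\Lambda_m=\{-m,\ldots,m-1\}^2$, so that $\Lambda_1=\Omega_0$ and $\Lambda_L=\Omega$. Write $h_m=1+\frac12+\cdots+\frac1m$. Define $f=0$ on $\Lambda_1$, and $f=h_m$ on $\Lambda_{m+1}\setminus\Lambda_m$ for $1\leq m\leq L-1$.

Fix $k$. The values $f(x)$ and $f(x+e_k)$ differ only if exactly one of the two points lies in $\Lambda_m$ for some $m\leq L-1$. (For a pair that wraps around the torus, both points lie outside $\Lambda_{L-1}$.) For each such $m$ there are $4m$ such pairs, and across each of them $f$ changes by $1/m$. Therefore,
\[
\sum_xf(x)^2-\sum_xf(x)f(x+e_k)=\frac12\sum_x\big(f(x+e_k)-f(x)\big)^2=2h_{L-1}\leq4h_{L/2}.
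\]
On the other hand, $f\geq h_{L/2}$ at each of the $3L^2$ points outside $\Lambda_{L/2}$. Since $h_{L/2}\geq\log(1+\frac L2)\geq\frac12\log L$, we conclude that
\[
1-\frac{\sum_xf(x)f(x+e_k)}{\sum_xf(x)^2}\leq\frac{4h_{L/2}}{3L^2h_{L/2}^2}\leq\frac8{3L^2\log L}\leq\frac{3}{L^2\log L}.\qedhere
\]
\end{proof}

\section{A sampling estimate for Theorem \ref{t:lower}}\label{s:sampling}

The following is an instance of the matrix concentration method of Ahlswede--Winter \cite{AW}, and we include the short proof. It relies on the Golden--Thompson inequality $\Tr e^{A+B}\leq\Tr(e^Ae^B)$ for self-adjoint matrices $A$ and $B$ \cite[Section IX.3]{Bhatia}.

\begin{lemma}\label{l:sampling}
Let $Y$ be a random self-adjoint contraction in $\bM_\nu$, $\nu\geq2$, that takes finitely many values. Let $q_1,\ldots,q_d\in[0,\tau]$ have sum $1$, and assume that $\tau\log\nu\leq1$. Then, there are values $y_1,\ldots,y_d$ of $Y$ such that
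\[
\lambda_{\max}\Big(\sum_{j=1}^dq_jy_j\Big)\leq\|\bE Y\|+2\sqrt{\tau\log\nu}.
\]
\end{lemma}

\begin{proof}
Let $Y_1,\ldots,Y_d$ be independent copies of $Y$ and set $\theta=\sqrt{(\log\nu)/\tau}$, so that $\theta q_j\leq1$. As $e^x\leq1+x+x^2$ on $[-1,1]$, we have
\[
\|\bE e^{\theta q_jY_j}\|\leq1+\theta q_j\|\bE Y\|+\theta^2q_j^2\leq\exp\big(\theta q_j\|\bE Y\|+\theta^2\tau q_j\big).
\]
Put $F_k=\theta\sum_{j\leq k}q_jY_j$, with $F_0=0$. The Golden--Thompson inequality and independence give
\[
\bE\Tr e^{F_k}\leq\Tr\big(\bE e^{F_{k-1}}\,\bE e^{\theta q_kY_k}\big)\leq\|\bE e^{\theta q_kY_k}\|\;\bE\Tr e^{F_{k-1}}.
\]
Iterating, we find that
\[
\bE e^{\lambda_{\max}(F_d)}\leq\bE\Tr e^{F_d}\leq\nu\exp\big(\theta\|\bE Y\|+\theta^2\tau\big).
\]
So some outcome satisfies $\lambda_{\max}(F_d)\leq\log\nu+\theta\|\bE Y\|+\theta^2\tau$. Dividing by $\theta$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

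\bibitem{AB} Y. Aharonov and D. Bohm, \emph{Significance of electromagnetic potentials in the quantum theory}, Phys. Rev. \textbf{115} (1959), 485--491.

\bibitem{AW} R. Ahlswede and A. Winter, \emph{Strong converse for identification via quantum channels}, IEEE Trans. Inform. Theory \textbf{48} (2002), 569--579.

\bibitem{Bhatia} R. Bhatia, \emph{Matrix analysis}, Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem{BN} A. Bluhm and I. Nechita, \emph{Joint measurability of quantum effects and the matrix diamond}, J. Math. Phys. \textbf{59} (2018), no. 11.

\bibitem{DDSS} K. R. Davidson, A. Dor-On, O. M. Shalit, and B. Solel, \emph{Dilations, inclusions of matrix convex sets, and completely positive maps}, Int. Math. Res. Not. (2017), no. 13, 4069--4130.

\bibitem{DM} A. Dhang and M. Mukherjee, \emph{The universal commuting dilation constant for pairs is at most $\pi/2$}, arXiv:2612.30405 (2026).

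\bibitem{GPSS} M. Gerhold, S. K. Pandey, O. M. Shalit, and B. Solel, \emph{Dilations of unitary tuples}, J. Lond. Math. Soc. \textbf{104} (2021), 2053--2081.

\bibitem{GSS} M. Gerhold, M. Scherer, and O. M. Shalit, \emph{Empirical bounds for commuting dilations of free unitaries and the universal commuting dilation constant}, arXiv:2510.12540 (2025).

\bibitem{GS} M. Gerhold and O. M. Shalit, \emph{Dilations of $q$-commuting unitaries}, Int. Math. Res. Not. (2022), no. 1, 63--88.

\bibitem{HKMS} J. W. Helton, I. Klep, S. McCullough, and M. Schweighofer, \emph{Dilations, linear matrix inequalities, the matrix cube problem and beta distributions}, Mem. Amer. Math. Soc. \textbf{257} (2019), no. 1232.

\bibitem{LW} A. Laptev and T. Weidl, \emph{Hardy inequalities for magnetic Dirichlet forms}, Oper. Theory Adv. Appl. \textbf{108}, Birkh\"auser, 1999, 299--305.

\bibitem{Passer} B. Passer, \emph{Shape, scale, and minimality of matrix ranges}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1451--1484.

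\bibitem{PSS} B. Passer, O. M. Shalit, and B. Solel, \emph{Minimal and maximal matrix convex sets}, J. Funct. Anal. \textbf{274} (2018), 3197--3253.

\bibitem{Paulsen} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem{SvL} E. Shchukin and P. van Loock, \emph{A counterexample to the Harper-norm silver-mean conjecture}, arXiv:2611.23265 (2026).

\bibitem{SzN} B. Sz.-Nagy, \emph{Sur les contractions de l'espace de Hilbert}, Acta Sci. Math. (Szeged) \textbf{15} (1953--54), 87--92.

\bibitem{Thompson} I. Thompson, \emph{On the universal commuting dilation constant}, arXiv:2606.12506 (2026).

\end{thebibliography}

\end{document}
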